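\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks,linkcolor=black,anchorcolor=black,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}
\title{\textbf{Logarithmic K-stability along transverse pluri-anticanonical divisors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle \vspace*{-30pt}
\begin{abstract}
\noindent ABSTRACT: Let $X$ be any Fano manifold of dimension $n$ with greatest Ricci lower bound $R(X)<1$. We find a chain of subvarieties of $X$ with the following property. For every $m\ge n$ and every normal crossing divisor $Y\in|-mK_X|$ transverse to the chain, the pair $(X,\frac{1-\beta}{m}Y)$ is K-stable exactly when $\beta<R(X)$. For this class of divisors the bound $m\ge n$ is optimal in every dimension. In the toric case it is enough that the equation of $Y$ be nondegenerate along one face of the polytope.
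\end{abstract}

\section{Introduction}

Let $X$ be a Fano manifold of dimension $n$. There are two standard continuity methods for the K\"ahler-Einstein equation on $X$. In the first, one fixes a K\"ahler form $\alpha\in c_1(X)$ and solves
\[
Ric(\omega)=\beta\omega+(1-\beta)\alpha .
\]
By \cite{Sz11}, the supremum of the $\beta\le 1$ for which this is possible does not depend on $\alpha$. It is the greatest Ricci lower bound $R(X)$. In the second, $\alpha$ is replaced by the current of a divisor $Y\in|-mK_X|$, and one looks for a metric with cone singularities along $Y$:
\begin{equation}\label{cone}
Ric(\omega)=\beta\omega+\frac{1-\beta}{m}\{Y\}.
\end{equation}
Donaldson predicted that the two methods stop at the same time.

\begin{conj}[\cite{Don}]\label{conj}
If $m=1$ and $Y$ is smooth, then \eqref{cone} can be solved for $0<\beta<R(X)$, and cannot be solved for $R(X)<\beta<1$.
\end{conj}

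Equation \eqref{cone} is governed by the log-K-stability of the pair $(X,\frac{1-\beta}{m}Y)$. We assume from now on that $R(X)<1$. Chi Li tested the conjecture on the degenerations that come from a torus action.

\begin{thm}[\cite{Li11}]\label{li}
Let $X$ be toric and let $Y\in|-K_X|$ be general. With respect to the one parameter subgroups of the torus, $(X,(1-\beta)Y)$ is stable for $\beta<R(X)$, strictly semistable for $\beta=R(X)$, and unstable for $\beta>R(X)$.
\end{thm}

This statement does not extend to all test configurations. Sz\'ekelyhidi \cite{Sz13} showed that Conjecture \ref{conj} fails on $Bl_p\PP^2$ for every smooth $Y\in|-K_X|$. He also showed that for each $m$ its analogue fails for some smooth $Y\in|-mK_X|$. So one has to restrict both $m$ and $Y$. Song-Wang \cite{SW} solved \eqref{cone} for each $\beta<R(X)$, with $m$ and $Y$ depending on $\beta$ (see also \cite[Section 7]{BL}). Li-Sun \cite{LS} obtained the whole range of $\beta$ on toric manifolds, for sufficiently divisible $m$ and $Y$ general in a suitable linear system. Liu-Xu-Zhuang \cite[Theorem 1.8]{LXZ} obtained it on all log Fano pairs, again for sufficiently divisible $m$ and general $Y$. Their theorem gives no explicit value of $m$.

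In this note we prove the three statements of Theorem \ref{li} for all test configurations, on every Fano manifold, and for every $m\ge n$. The genericity of $Y$ is replaced by a transversality condition which does not depend on $m$.

\begin{defn}
A chain in $X$ is a sequence of irreducible subvarieties $X\supsetneq Z_1\supsetneq\dots\supsetneq Z_l$, together with resolutions $\tilde Z_j\to Z_j$. A divisor $Y$ is transverse to the chain if it contains no $Z_j$ and each pair $(\tilde Z_j,Y|_{\tilde Z_j})$ is log canonical. This holds, for instance, if each $Y|_{\tilde Z_j}$ is reduced with normal crossings.
\end{defn}

\begin{thm}\label{main}
Let $X$ be a Fano manifold of dimension $n$ with $R(X)<1$. There is a chain in $X$ such that, for every $m\ge n$ and every reduced normal crossing divisor $Y\in|-mK_X|$ transverse to it, the pair $(X,\frac{1-\beta}{m}Y)$ is
\begin{enumerate}
\item uniformly K-stable when $0<\beta<R(X)$;
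\item K-semistable but not K-polystable when $\beta=R(X)$;
\item K-unstable when $R(X)<\beta\le1$.
\end{enumerate}
For each $n\ge2$ there is a toric $X$ on which, whatever chain is chosen, this fails for every $m<n$.
\end{thm}

By Bertini's theorem, Theorem \ref{main} applies to a general $Y$ whenever $m\ge n$ and $|-mK_X|$ is base point free. This system is free for $m\ge 2n-1$ by \cite{Han}. It is free for all $m\ge n$ by Fujita's freeness conjecture, of which a proof is announced in \cite{OAI}. Our proofs use neither result, and they assume nothing about $|-K_X|$. When $Y$ is smooth, Theorem \ref{main} says that \eqref{cone} is solvable exactly for $\beta<R(X)$ (Remark \ref{metric}).

The chain lies in the center $Z$ of any given divisor computing the stability threshold, and what the proof needs is $m>\dim Z$. In this form the result holds for all log Fano pairs (Theorem \ref{general}). It is an analogue of the criterion of Hacking and Kim-Lee \cite{Hac,KL}, by which a hypersurface of degree $m$ in $\PP^d$ with log canonical threshold at least $(d+1)/m$ is GIT semistable.

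In general our chain is not canonical, but in the toric case the condition on $Y$ is explicit. Let $X_\triangle$ be the toric Fano manifold of a reflexive polytope $\triangle$ with barycenter $P_c\ne O$. By \cite{Li09}, the point
\begin{equation}\label{pointQ}
Q=-\frac{R(X_\triangle)}{1-R(X_\triangle)}P_c
\end{equation}
lies on $\partial\triangle$. Let $F$ be the smallest face containing $Q$. A divisor $Y\in|-mK_{X_\triangle}|$ is given by a Laurent polynomial $\sum_{p\in m\triangle}b_pz^p$. We call it \emph{nondegenerate along $F$} if, for every face $G\subseteq F$, the polynomial $\sum_{p\in mG}b_pz^p$ and its partial derivatives have no common zero in $(\C^*)^n$.

\begin{thm}\label{toric}
Suppose that $mG$ has a lattice point in its relative interior for every face $G\subseteq F$. This is the case if $m>\dim F$. Then statements 1--3 of Theorem \ref{main} hold for every smooth $Y\in|-mK_{X_\triangle}|$ which is nondegenerate along $F$.
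\end{thm}

The divisors which show that $m\ge n$ is optimal have $m$ components. Our method does not decide whether Theorem \ref{main} remains true for \emph{smooth} transverse divisors when $2\le m<n$.

For the proof we must show that $(X,\beta D+cY)$ is log canonical for all basis type divisors $D$, with $\beta$ close to $R(X)$ and $c$ close to $(1-R(X))/m$. We alternate two steps. If the boundaries $\beta D$ have a log canonical center, the connectedness principle reduces the question to that center. If they have none, we scale them up until one appears. On a variety $V$ of dimension $d$ this scaling can be paid for by interpolation with $Y$, because $K_V+(d+1)L$ is $\Q$-effective for every ample Cartier divisor $L$. This is where the bound on $m$ comes from.

The idea of combining connectedness with bases compatible with two valuations is due to Zhuang \cite{Zh}, building on \cite{AZ}. Interpolation of boundaries is used as in \cite{LS}. Restriction to the centers relies on Kawamata's subadjunction \cite{Kaw}, in the form given by Filipazzi \cite{Fil}.

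\section{Log-K-stability}

We work over $\C$ with the terminology of \cite{KM}. All coefficients, including $\beta$, are rational. A \emph{model} of a normal projective variety $V$ is a smooth projective variety with a birational morphism to $V$. We do not distinguish a $\Q$-Cartier divisor from its pullbacks. A \emph{valuation} on $V$ means a positive rational multiple of $\ord_P$, where $P$ is a prime divisor on a model. A $\Q$-Cartier divisor $\Gamma$ defines a function $u\mapsto u(\Gamma)$ on valuations, which we also denote by $\Gamma$. We do the same for ideals.

Log-K-stability is defined by the sign of the log-Futaki invariant of test configurations \cite{Don,Li11}. We recall its valuative form. Let $(X,\Delta)$ be a log Fano pair, $H=-(K_X+\Delta)$, and $A=A_{X,\Delta}$ the log discrepancy. For sufficiently divisible $k$, a basis $s_1,\dots,s_{N_k}$ of $H^0(X,kH)$ gives a \emph{$k$-basis type divisor}
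\[
D=\frac1{kN_k}\sum_i\{s_i=0\}\sim_\Q H .
\]
Let $S_k(u)$ be the maximum of $u(D)$. It is attained by every basis compatible with the filtration defined by $u$. Any two filtrations of a finite dimensional vector space have a common compatible basis \cite[Lemma 3.1]{AZ}. Put
\[
S=\lim_k S_k,\qquad \delta_k=\inf_u \frac{A(u)}{S_k(u)},\qquad \delta=\inf_u \frac{A(u)}{S(u)} .
\]
We use the following known results.

\begin{thm}\label{known}
\begin{enumerate}
\item[(a)] \cite{Fuj,Li17,BX,LXZ} The pair $(X,\Delta)$ is K-semistable if and only if $A\ge S$, and K-stable if and only if $A>S$. A K-stable pair is uniformly K-stable and has finite automorphism group.
\item[(b)] \cite{FO,BJ,LXZ} We have $\delta_k\to\delta$. If $\delta<1$, then $\delta$ is rational and $\delta=A(w)/S(w)$ for some divisorial valuation $w$.
\item[(c)] \cite{BBJ,CRZ} For a Fano manifold, $R(X)=\min\{1,\delta\}$.
\end{enumerate}
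\end{thm}

They reduce our theorems to a single inequality.

\begin{lem}\label{three}
Let $X$ be a Fano manifold with $R=R(X)<1$, and let $\Gamma\sim_\Q-K_X$ be effective. Assume that $(X,\Gamma)$ is klt or that $\Gamma$ is a smooth anticanonical divisor. If
\begin{equation}\label{goal}
A\ge RS+(1-R)\Gamma,
\end{equation}
then statements 1--3 of Theorem \ref{main} hold for $(X,(1-\beta)\Gamma)$.
\end{lem}

\begin{proof}
Stability of this pair is decided by the sign of $f_\beta=A-(1-\beta)\Gamma-\beta S$. For $\beta=\theta R$ with $0<\theta<1$ we have
\[
f_\beta=\theta f_R+(1-\theta)(A-\Gamma).
\]
Both terms are nonnegative. The second can vanish only when $\Gamma$ is smooth, and then only at multiples of $\ord_\Gamma$. But $f_R(\ord_\Gamma)=R(1-\frac1{n+1})>0$. So $f_\beta>0$, which is statement 1.

If $w$ computes $\delta=R$, then $f_\beta(w)\le(R-\beta)S(w)$. This gives statement 3. It also shows that at $\beta=R$ the pair, which is K-semistable by \eqref{goal}, is not K-stable. The group $Aut(X,\Gamma)$ is finite by statement 1, so the pair is not K-polystable either.
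\end{proof}

\begin{rem}\label{metric}
Let $Y$ be smooth. Statement 1 gives a weak solution of \eqref{cone} for rational $\beta<R(X)$ by \cite[Theorem 1.6]{LXZ}, and it has cone singularities by \cite{GP}. The irrational values follow by interpolation \cite{LS}. There is no solution for $\beta\ge R(X)$ by \cite{SW}.
\end{rem}

\section{Discrepancy functions and adjunction}

In this section and the next, $V$ is a normal projective variety of positive dimension and $L$ is an ample Cartier divisor on $V$.

A \emph{discrepancy function} on $V$ is the log discrepancy function $\Phi=A_{W,B}$ of a model $W$ and a $\Q$-divisor $B$ on $W$ with coefficients of any sign. We say that $(W,B)$ represents $\Phi$. Its crepant pullback to any higher model also represents $\Phi$. We write $\Phi(P)$ for $\Phi(\ord_P)$. If $B$ is supported on a simple normal crossing (snc) divisor $\Sigma=\sum P_i$, then
\begin{equation}\label{snc}
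\Phi(u)=A_{W,\Sigma}(u)+\sum_i\Phi(P_i)\,u(P_i),\qquad A_{W,\Sigma}\ge0 .
\end{equation}
A linear combination of discrepancy functions whose coefficients add up to $1$ is again a discrepancy function.

\begin{defn}
The function $\Phi=A_{W,B}$ is $\mu$-admissible if $\Phi(P)\le1$ for every prime divisor $P\subset V$ and $-(K_W+B)-\mu L$ is nef.
\end{defn}

The first condition says that $B$ has effective image on $V$. Thus $\Phi$ is the log discrepancy of a generalized pair \cite{BZ} on $V$ with log canonical class $-\mu L$.

Suppose $\Phi$ is $\mu$-admissible with $\mu>0$. Take $g:W\to V$ such that $B$ has snc support, and write $\lfloor B\rfloor=B_+-B_-$ with $B_\pm$ effective and without common components. Then $B_-$ is $g$-exceptional, $-(K_W+B)$ is nef and big, and $B_--B_+=K_W+\{B\}-(K_W+B)$. Kawamata-Viehweg vanishing gives
\begin{equation}\label{kv}
H^1(W,B_--B_++\ell L)=0\quad(\ell\ge0),\qquad R^1g_*\cO_W(B_--B_+)=0 .
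\end{equation}
In particular $\C=H^0(W,B_-)\to H^0(B_+,\cO_{B_+}(B_-))$ is onto, so $B_+$ is connected. This is the Koll\'ar-Shokurov connectedness principle.

\begin{defn}
A prime divisor $E$ over $V$ is isolated by $\Phi^*$ if $\Phi^*$ is represented by a pair $(W,B^*)$ with snc support such that $-(K_W+B^*)$ is ample, $B^*$ has effective image on $V$, $E$ has coefficient $1$ in $B^*$, and all other coefficients are less than $1$.
\end{defn}

Such a $\Phi^*$ is $\eta$-admissible for small $\eta>0$. The next lemma is the usual tie breaking.

\begin{lem}\label{tie}
Suppose $V$ carries a positive $0$-admissible function $\Phi^0$. Let $\Phi\ge0$ be $\mu$-admissible with $\mu>0$, and suppose $\Phi$ has a zero. Then some prime divisor $E$ with $\Phi(E)=0$ is isolated.
\end{lem}

\begin{proof}
By Kodaira's lemma we can choose a model $W$, representing both functions, with an effective $\Lambda$ such that $L-\Lambda$ is ample. We may assume that $\Lambda$ and the two boundaries are supported on an snc divisor $\sum P_i$. After a small perturbation of $\Lambda$, its coefficients $\lambda_i$ are all positive and the ratios $\Phi^0(P_i)/\lambda_i$ are distinct. Since $\Phi$ has a zero, $\Phi(P_i)=0$ for some $i$. Among these $P_i$, let $E$ be the one with the smallest ratio $\rho$. Put
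\[
\Phi^*=(1-\epsilon)\Phi+\epsilon(\Phi^0-\rho\Lambda).
\]
For small $\epsilon>0$ it vanishes at $E$ and is positive at the other $P_i$. It is at most $1$ on the prime divisors of $V$. Finally $-(K_W+B^*)$ is the sum of a nef divisor and $((1-\epsilon)\mu-\epsilon\rho)L+\epsilon\rho(L-\Lambda)$, so it is ample.
\end{proof}

If $\Phi(E)=0$, we represent $\Phi$ by an snc pair $(W,B)$ with $E\subset W$ and put $\Phi_E=A_{E,(B-E)|_E}$. This function on the valuations of $\C(E)$ does not depend on $W$. If $\Phi\ge0$, then $\Phi_E\ge0$. If $\Phi^*$ isolates $E$, then $\Phi^*_E>0$.

\begin{lem}\label{local}
Let $E$ be isolated and let $\Phi$ be $0$-admissible. If $\Phi(E)=0$ and $\Phi_E\ge0$, then $\Phi\ge0$ on all valuations of $V$.
\end{lem}

\begin{proof}
Let $\Phi^*$ isolate $E$. For $0<\epsilon<1$, the function $\Phi^\epsilon=(1-\epsilon)\Phi+\epsilon\Phi^*$ is $\epsilon\eta$-admissible, $\Phi^\epsilon(E)=0$, and $\Phi^\epsilon_E>0$. Represent it by an snc pair $(W,B)$ with $E\subset W$. Every other component of $B$ that meets $E$ has coefficient less than $1$. So $E$ is a connected component of $B_+$, and hence $B_+=E$. Thus $\Phi^\epsilon\ge0$ by \eqref{snc}. Now let $\epsilon\to0$.
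\end{proof}

Let $V_1\subset V$ be the center of $E$. A valuation $\tilde u$ on $E$ restricts either to a valuation on $V_1$ or trivially. For $\Phi\ge0$ with $\Phi(E)=0$, and a valuation $u$ on $V_1$, define
\begin{equation}\label{push}
\Phi_1(u)=\min\{\Phi_E(\tilde u):\ \tilde u|_{\C(V_1)}=u\}.
\end{equation}
For $u=\ord_P$ this is the log canonical threshold of the pullback of $P$ over the generic point of $P$, so the minimum exists.

\begin{lem}\label{center}
Let $E$ be isolated, with center $V_1$.
\begin{enumerate}
\item[(a)] $V_1$ is normal and $E\to V_1$ has connected fibres. For $\ell\ge0$, the map $H^0(V,\ell L)\to H^0(V_1,\ell L)$ is onto and $H^i(V_1,\ell L)=0$ for $i>0$.
\item[(b)] Let $\dim V_1>0$. If $\Phi\ge0$ is $\mu$-admissible and $\Phi(E)=0$, then $\Phi_1$ is a $\mu$-admissible discrepancy function on $V_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply \eqref{kv} to $(W,B^*)$, for which $B^*_+=E$. The map $\cO_V=g_*\cO_W(B^*_-)\to g_*\cO_E(B^*_-)$ is onto. It factors through the inclusions
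\[
\cO_{V_1}\subset g_*\cO_E\subset g_*\cO_E(B^*_-),
\]
so these are equalities. This gives normality and connected fibres. The surjectivity on sections follows from the first part of \eqref{kv}. The divisor $B^*_-|_E-K_E-\{B^*\}|_E$ is ample. So $\cO_E(B^*_-+\ell L)$ has no higher cohomology and no higher direct images on $V_1$, and therefore $H^i(V_1,\ell L)=0$ for $i>0$.

(b) Add to $B^*$ a general effective divisor with small coefficients which is $\Q$-linearly equivalent to $-(K_W+B^*)$, and push forward to $V$. The result is a log canonical pair whose only log canonical place is $E$. Let $V'\to V$ be a dlt modification of this pair \cite[Theorem 3.1]{KK}. Then $E$ appears on $V'$ as a normal divisor $E'$, and no other divisor of $V'$ is exceptional over $V$.

Represent $\Phi$ by $(W,B)$ with $W$ dominating $V'$, and put $M=-(K_W+B)-\mu L$. The image of $B$ on $V'$ is effective and contains $E'$ with coefficient $1$. With the nef part $M$, it defines a generalized log canonical pair on $V'$ with log canonical class $-\mu L$. Divisorial adjunction \cite[Definition 4.7, Remark 4.8]{BZ} gives a generalized log canonical pair on $E'$. Its boundary is effective, its log discrepancy is $\Phi_E$, and its log canonical class $-\mu L$ is pulled back from $V_1$.

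By \eqref{push}, the discriminant b-divisor of this pair for the contraction $E'\to V_1$ has coefficient $1-\Phi_1(P)$ at $P$. Since the boundary on $E'$ is effective, $\Phi_1(P)\le1$ for $P\subset V_1$. By \cite[Theorem 1.4]{Fil}, for a projective generalized log canonical pair with rational data whose log canonical class is $\Q$-trivial over the base of a contraction, the moduli b-divisor is $\Q$-Cartier and b-nef. So there is a model $W_1$ of $V_1$, with discriminant $B_1$, such that $-(K_{W_1}+B_1)-\mu L$ is nef and the discriminant on every higher model is the crepant pullback of $B_1$. The last property means that $\Phi_1=A_{W_1,B_1}$.
\end{proof}

\section{Directed families}

We need to restrict all basis type divisors to the same center. The following two properties make this possible, and both survive adjunction.

\begin{defn}
Let $\cS$ be a nonempty set of discrepancy functions on $V$.
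\begin{enumerate}
\item $\cS$ is bounded if each of its members has the form $A_{\mathcal W_t,\mathcal B_t}$ for a fibre of one of finitely many families $(\mathcal W,\mathcal B)\to T$. Here $T$ is a variety, $\mathcal W\to V\times T$ is a smooth projective family of models of $V$, and $\mathcal B$ is a $\Q$-divisor with relatively snc support.
\item $\cS$ is directed if, for any two valuations $u$ and $u'$, a single member of $\cS$ minimizes both $\Phi(u)$ and $\Phi(u')$ over $\Phi\in\cS$.
\end{enumerate}
\end{defn}

Let $E$ be a prime divisor over $V$ and $C$ a prime divisor over $E$. Choose a model $W_0$ of $V$ on which $E$ is smooth and $C$ is a divisor of $E$. Let $e,p$ be local parameters of $W_0$ at the generic point of $C$, with $E=\{e=0\}$. For a positive integer $N$, let $v_{C,N}$ be the monomial valuation with weights $N$ on $e$ and $1$ on $p$.

\begin{lem}\label{bounded}
Let $\cS$ be a bounded set of nonnegative $\mu$-admissible functions.
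\begin{enumerate}
\item[(a)] For each $u$, the set $\{\Phi(u):\Phi\in\cS\}$ is finite. If $\Psi$ is a positive discrepancy function, then $\inf_u\Phi(u)/\Psi(u)$ is attained, is rational, and takes finitely many values for $\Phi\in\cS$. For fixed $s<1$, the functions $(\Phi-s\Psi)/(1-s)$ form a bounded set.
\item[(b)] Given $E$ and $C$, there is $N_0$ such that for all $N>N_0$ and $\Phi\in\cS$,
\[
\Phi(v_{C,N})\ge(N-N_0)\Phi(E),\qquad\text{and}\qquad \Phi(v_{C,N})=\Phi_E(C)\ \text{ if }\ \Phi(E)=0 .
\]
\item[(c)] If $E$ is isolated, $\dim V_1>0$, and some member of $\cS$ vanishes at $E$, then
\[
\cS_1=\{\Phi_1:\ \Phi\in\cS,\ \Phi(E)=0\}
\]
is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
By Noetherian induction it is enough to treat the members which come from a dense open subset of one $T$, and we may replace $T$ by a generically finite cover. So any finite construction on the geometric generic fibre may be assumed to exist over all of $T$, with constant coefficients and multiplicities. In particular, given a model $W_0$ and a divisor on it, we may assume that $\mathcal W$ dominates $W_0\times T$. We may also assume that one relatively snc divisor contains $\mathcal B$, the pullback of the given divisor, and the exceptional divisors. Denote its components on a fibre by $P_i$.

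(a) Taking the divisor of $u$ on $W_0$, we see that $\Phi(u)$ is constant on $T$. Taking a representative of $\Psi$ on $W_0$, we get from \eqref{snc} that $\inf\Phi/\Psi$ is the minimum of $1$ and the numbers $\Phi(P_i)/\Psi(P_i)$. These are constant on $T$, and the value $1$ is attained at any other prime divisor of the fibre. The last assertion is clear on the same family.

(b) Take the divisors of the rational functions $e$ and $p$ on $W_0$. On a fibre, the strict transform of $C$ in $E$ lies on exactly one component $P_i\ne E$. At its generic point, $p$ is a local equation of $P_i$, because $p|_E$ is a uniformizer. If $a=\ord_{P_i}(e)$, then $e/p^a$ is a local equation of $E$. For $N>a$, the valuation $v_{C,N}$ is monomial in these parameters with weights $1$ and $N-a$. Hence
\[
\Phi(v_{C,N})=(N-a)\Phi(E)+\Phi(P_i).
\]
Here $a$ is bounded, $\Phi(P_i)\ge0$, and $\Phi(P_i)=\Phi_E(C)$ if $\Phi(E)=0$.

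(c) We may assume that $E$ is a component of $\mathcal B$ with coefficient $1$. On the geometric generic fibre apply \cite[Theorem 2.1, Proposition 4.4]{AK} to the contraction $E\to V_1$ (see \cite[Theorem 2.2]{ACSS} for this formulation), and spread out. On each fibre we get an equidimensional toroidal morphism
\[
\pi:(E'',\Sigma'')\to(W_1,\Sigma).
\]
Here $W_1$ is a model of $V_1$, $\Sigma$ is snc, $E''\to E$ is birational, and $\Phi_E=A_{E'',B''}$ with $B''$ supported on $\Sigma''$. For a component $P$ of $\Sigma$, let $\gamma_P$ be the minimum of $\Phi_E(P'')/\ord_{P''}(\pi^*P)$ over the components $P''$ of $\pi^{-1}(P)$. Put $B_1=\sum(1-\gamma_P)P$. The pairs $(W_1,B_1)$ form a family over $T$, so it suffices to show that $\Phi_1=A_{W_1,B_1}$ when $\Phi\in\cS$.

By equidimensionality, every component of the preimage of a prime divisor $P\subset W_1$ dominates $P$. So $\Phi_1(P)\le\gamma_P$ if $P\subset\Sigma$. If $P\not\subset\Sigma$, these components are not in $\Sigma''$, and so $\Phi_1(P)\le1$. Thus $\Phi_1\le A_{W_1,B_1}$ on the prime divisors of $W_1$. Since $\Phi_1$ is $\mu$-admissible by Lemma \ref{center}, the negativity lemma \cite[Lemma 3.39]{KM} extends this inequality to all valuations.

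Conversely, let $\tilde u$ restrict to $u$. As $\pi$ is toroidal, a local generator of $K_{E''}+\Sigma''$ is the wedge product of a generator of $K_{W_1}+\Sigma$ with logarithmic $1$-forms. Logarithmic forms pull back to logarithmic forms, so $A_{E'',\Sigma''}(\tilde u)\ge A_{W_1,\Sigma}(u)$. By the choice of $\gamma_P$ and since $\Phi_E\ge0$, we have $B''+\pi^*(\Sigma-B_1)\le\Sigma''$. Therefore
\[
\Phi_E(\tilde u)\ge A_{E'',\Sigma''}(\tilde u)+u(\Sigma-B_1)\ge A_{W_1,B_1}(u).\qedhere
\]
\end{proof}

\begin{defn}
A triple $(V,\cS,\mu)$ is a system if $V$ carries a positive $0$-admissible function, $0<\mu<1$, and $\cS$ is a bounded directed set of nonnegative $\mu$-admissible functions on $V$. The system is tight if some member of $\cS$ has a zero.
\end{defn}

Below, $\Gamma$ is an effective divisor with $\Gamma\sim_\Q L$. We write $\cS\ge\mu\Gamma$ if $\Phi\ge\mu\Gamma$ for all $\Phi\in\cS$. The next two propositions are the two steps described in the Introduction.

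\begin{prop}\label{restrict}
Let $(V,\cS,\mu)$ be a tight system. There is an isolated divisor $E$, at which some member of $\cS$ vanishes, whose center $V_1$ has the following properties.
\begin{enumerate}
\item[(a)] If $\dim V_1>0$, then $(V_1,\cS_1,\mu)$ is a system.
\item[(b)] Suppose $V_1\not\subset\Supp\Gamma$. If $V_1$ is a point, or if $\cS_1\ge\mu\Gamma|_{V_1}$, then $\cS\ge\mu\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $E$ and $\Phi^*$ from Lemma \ref{tie}.

(a) By Lemma \ref{center}, $V_1$ is normal, $\Phi^*_1$ is positive and $0$-admissible, and the members of $\cS_1$ are nonnegative and $\mu$-admissible. By Lemma \ref{bounded}(c), $\cS_1$ is bounded. It remains to see that it is directed.

Let $u,u'$ be valuations on $V_1$. By Lemma \ref{bounded}(a), the minimum of $\cS_1$ at $u$ is attained, say by $\Upsilon_1$, where $\Upsilon\in\cS$ and $\Upsilon(E)=0$. After rescaling $u$, we have $\Upsilon_1(u)=\Upsilon_E(C)$ for a prime divisor $C$ over $E$ such that $\ord_C$ restricts to $u$. Choose $C'$ for $u'$ in the same way. For large $N$, let $\Phi\in\cS$ be minimal at both $v_{C,N}$ and $v_{C',N}$. By Lemma \ref{bounded}(b),
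\[
(N-N_0)\Phi(E)\le\Phi(v_{C,N})\le\Upsilon(v_{C,N})=\Upsilon_1(u).
\]
The number $\Phi(E)$ lies in a finite set, so it is $0$ once $N$ is large enough. Then
\[
\Phi_1(u)\le\Phi_E(C)=\Phi(v_{C,N})\le\Upsilon_1(u).
\]
So $\Phi_1$ is minimal at $u$, and in the same way at $u'$.

(b) Given a valuation $u$ on $V$, choose $\Phi\in\cS$ minimal at both $u$ and $E$. Then $\Phi(E)=0$, and it suffices to show that $\Phi\ge\mu\Gamma$. The function $\Phi-\mu\Gamma$ is $0$-admissible and vanishes at $E$. If a valuation $\tilde u$ on $E$ restricts to a valuation $u_1$ on $V_1$, then $\Phi_E(\tilde u)\ge\Phi_1(u_1)\ge\mu\tilde u(\Gamma)$. If it restricts trivially, then $\tilde u(\Gamma)=0\le\Phi_E(\tilde u)$. So $(\Phi-\mu\Gamma)_E\ge0$, and Lemma \ref{local} applies.
\end{proof}

We say that $\Gamma$ is \emph{good} on $V$ if $(W,(\dim V+1)\Gamma)$ is log canonical for some model $W$ of $V$.

\begin{prop}\label{scale}
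Let $(V,\cS,\mu)$ be a system. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\cS\ge\mu\Gamma$ for every good $\Gamma$.
\item[(b)] There is a tight system $(V,\cS',\mu')$ such that, for every good $\Gamma$, the inequality $\cS'\ge\mu'\Gamma$ implies $\cS\ge\mu\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $d=\dim V$ and let $W$ be a model. For $j\ge1$ we have $h^0(K_W+jL)=\chi(K_W+jL)$, a polynomial of degree $d$ in $j$. So it is nonzero for some $1\le j\le d+1$, and there is an effective divisor $\Xi\sim_\Q K_W+(d+1)L$. Put $\Psi=A_{W,-\Xi}$.

On a higher model, $\Psi$ is again represented by minus an effective divisor. Its log canonical class $-(d+1)L$ comes from $V$, so pushing this divisor forward gives such a representative on every model $W'$. Hence $\Psi\ge A_{W',0}$ for every $W'$. In particular $\Psi(P)\ge1$ for every prime divisor $P$, and
\begin{equation}\label{psi}
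\Psi\ge(d+1)\Gamma\quad\text{for every good }\Gamma .
\end{equation}

Let $s\ge0$ be the minimum of $\Phi(u)/\Psi(u)$ over all $\Phi\in\cS$ and all $u$. It exists by Lemma \ref{bounded}(a). If $s(d+1)\ge\mu$, then (a) follows from \eqref{psi}. Otherwise $s<1$, and we put
\[
\cS'=\left\{\Phi'=\frac{\Phi-s\Psi}{1-s}:\ \Phi\in\cS\right\},\qquad \mu'=\frac{\mu-s(d+1)}{1-s}\in(0,\mu].
\]
The set $\cS'$ is bounded and directed. Its members are nonnegative, and one of them has a zero. For $P\subset V$ we have $\Phi(P)\le1\le\Psi(P)$, so $\Phi'(P)\le1$. If $B$ and $B'$ represent $\Phi$ and $\Phi'$ on a common model, then
\[
-(K_W+B')-\mu'L\sim_\Q\frac{-(K_W+B)-\mu L}{1-s},
\]
which is nef. So $(V,\cS',\mu')$ is a tight system. If $\Gamma$ is good and $\Phi'\ge\mu'\Gamma$, then by \eqref{psi}
\[
\Phi=(1-s)\Phi'+s\Psi\ge\big((1-s)\mu'+s(d+1)\big)\Gamma=\mu\Gamma .\qedhere
\]
\end{proof}

\section{General Fano case}

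\begin{thm}\label{general}
Let $(X,\Delta)$ be a log Fano pair with $\delta<1$, and let $r$ be a positive integer such that $L=-r(K_X+\Delta)$ is Cartier. Let $Z$ be the center of a divisorial valuation $w$ computing $\delta$. There is a chain $Z_1\supsetneq\dots\supsetneq Z_l$, with $Z_1\subseteq Z$, with the following property. Let $\Gamma\sim_\Q L$ be an effective divisor whose support contains no $Z_j$, and suppose that
\[
\big(\tilde Z_j,\ (\dim Z_j+1)\,\Gamma|_{\tilde Z_j}\big)\ \text{ is log canonical for every } j .
\]
Then $A\ge\delta S+\frac{1-\delta}{r}\Gamma$. That is, $(X,\Delta+\frac{1-\delta}{r}\Gamma)$ is a K-semistable log Fano pair.
\end{thm}

\begin{proof}
\emph{Step 1: a tight system on $X$.} Choose $a$ such that $I_Z\otimes\cO_X(aL)$ is globally generated. Choose rational numbers $0<\beta_k<\delta_k$ with $\beta_k\to\delta$. For every $k$-basis type divisor $D$, the pair $(X,\Delta+\beta_kD)$ is klt. These divisors form a family of finite type, so the log canonical thresholds of $I_Z$ with respect to these pairs take finitely many values. Let $\lambda_k>0$ be the smallest. Then
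\[
\lambda_k\le\frac{A(w)-\beta_kS_k(w)}{w(I_Z)}\longrightarrow0 .
\]
Put
\[
\cS^k=\{A-\beta_kD-\lambda_kI_Z:\ D\text{ of $k$-basis type}\},\qquad
\mu_k=\frac{1-\beta_k}{r}-a\lambda_k\longrightarrow\frac{1-\delta}{r}.
\]
The members of $\cS^k$ are nonnegative, and one of them has a zero. Every zero of a member has its center in $Z$. If $(W,B)$ represents a member and $I_Z\cO_W=\cO_W(-J)$, then
\[
-(K_W+B)-\mu_kL\sim_\Q\lambda_k(aL-J)
\]
is nef, so the member is $\mu_k$-admissible. The set $\cS^k$ is bounded. It is directed because two filtrations have a common compatible basis. The function $A$ is positive and $0$-admissible. So $(X,\cS^k,\mu_k)$ is a tight system for large $k$.

\emph{Step 2: a chain for each $k$.} Apply Propositions \ref{restrict} and \ref{scale} in turn. The dimension drops in each round, so we end at a point or in case (a) of Proposition \ref{scale}. This gives subvarieties
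\[
Z\supseteq Z^k_1\supsetneq\dots\supsetneq Z^k_{l_k}
\]
which do not depend on $\Gamma$. Suppose that $\Supp\Gamma$ contains none of them, and that $\Gamma$ is good on each one of positive dimension. Going back up the sequence, we get $\cS^k\ge\mu_k\Gamma$. In particular
\begin{equation}\label{levelk}
A\ge\beta_kS_k+\mu_k\Gamma .
\end{equation}

\emph{Step 3: one chain for infinitely many $k$.} By Lemma \ref{center}(a),
\[
0\le\chi(Z_j^k,\ell L)=h^0(Z_j^k,\ell L)\le h^0(X,\ell L)\qquad(\ell=0,\dots,\dim X).
\]
So only finitely many Hilbert polynomials occur, and the sequences $Z^k_\bullet$ are points $t_k$ of a flag Hilbert scheme of finite type. Let $T$ be minimal among the closed subsets that contain $t_k$ for infinitely many $k$. Then $T$ is irreducible, and every nonempty open subset of $T$ contains $t_k$ for infinitely many $k$. After shrinking, $T$ is smooth, the universal subschemes $\mathcal Z_j\to T$ have integral fibres, and there are simultaneous resolutions $\tilde{\mathcal Z}_j\to T$. Fix a point $0\in T$, and let our chain be the fibre over $0$.

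Let $\Gamma$ be as in the statement. Log canonicity is an open condition in smooth proper families \cite[Section 9.5.D]{Laz}. So $\Gamma$ satisfies the same hypotheses for all $t$ in a Zariski neighbourhood of $0$. Hence \eqref{levelk} holds for infinitely many $k$, and we let $k\to\infty$. The resulting pair is klt because $S>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} with $\Delta=0$, $r=1$ and $\Gamma=Y/m$. Its hypothesis holds because $Y$ is transverse to the chain and $\dim Z_j+1\le n\le m$. Since $\delta=R(X)$, we obtain \eqref{goal}. As $R(X)<1$, we have $m\ge n\ge2$, so $(X,Y/m)$ is klt and Lemma \ref{three} applies. The last assertion is proved in the first example of Section \ref{examples}.
\end{proof}

\begin{rem}
For a log Fano pair, Theorem \ref{general} and Bertini's theorem show that the conclusion of \cite[Theorem 1.8]{LXZ} holds for a general member of $|mL|$ as soon as $m>\dim Z$ and $|mL|$ is base point free. If $X$ is a Fano manifold and $Z$ is a point, then Theorem \ref{general} and Lemma \ref{three} prove Conjecture \ref{conj} for every smooth $Y\in|-K_X|$ that misses $Z$.
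\end{rem}

\section{Toric Fano case}

\subsection{Nondegenerate divisors}

On a toric manifold both steps can be read off from the polytope. Of Sections 3--5 we need only Lemma \ref{local}.

Let $V$ be a projective toric manifold of dimension $d$, with toric boundary $\partial V=\sum D_i$. Let $L$ be an ample divisor with lattice polytope $\Pi$. A face $G$ gives an invariant submanifold $V_G$. A rational point $q\in\Pi$ gives an effective invariant divisor $D_q\sim_\Q L$, whose coefficient along $D_i$ is the lattice distance from $q$ to the $i$-th facet. It is affine in $q$.

A complete flag of faces gives a flag $V\supset V^1\supset\dots\supset V^d$ of submanifolds, and so a vector $\nu(\Theta)\in\Q^d$ for each divisor $\Theta$. Its first entry is $\nu_1=\ord_{V^1}\Theta$, and its other entries form the vector of $(\Theta-\nu_1V^1)|_{V^1}$. The map $\nu$ is linear.

\begin{prop}\label{flag}
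Let $q\in\Pi$ be rational and let $F$ be the smallest face containing $q$. Let $\Gamma\sim_\Q L$ be effective. Suppose that, for every face $G\subseteq F$, the polytope $mG$ has a relative interior lattice point, $V_G\not\subset\Supp\Gamma$, and $(V_G,m\Gamma|_{V_G})$ is log canonical. Then there is a complete flag of faces with the following property. If $0\le\mu<1$ and $\Theta$ is an effective divisor with
\begin{equation}\label{initial}
\Theta\sim_\Q\partial V-\mu D_q,\qquad \nu(\Theta)=\nu(\partial V-\mu D_q),
\end{equation}
then $(V,\Theta+\mu\Gamma)$ is log canonical.
\end{prop}

\begin{proof}
We use induction on $d$. There is nothing to prove for $d=0$.

Suppose first that $q$ lies on a facet $\Pi'$, with divisor $E$. Take the flag given by induction for $(\Pi',q)$ and add $\Pi$ to it. By \eqref{initial}, $E$ has coefficient $1$ in $\Theta$, and $\Theta_E=(\Theta-E)|_E$ satisfies \eqref{initial} on $E$. Also $E\not\subset\Supp\Gamma$, since $V_F\subset E$. So $(E,\Theta_E+\mu\Gamma|_E)$ is log canonical. If $p$ is a rational point in the relative interior of $\Pi'$ and $\epsilon>0$ is small, the pair $(V,\partial V-\epsilon D_p)$ isolates $E$. Since $K_V+\Theta+\mu\Gamma\sim_\Q0$, Lemma \ref{local} shows that $(V,\Theta+\mu\Gamma)$ is log canonical.

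Now suppose that $q$ is an interior point, so that $F=\Pi$. Let $mq_0$ be an interior lattice point of $m\Pi$. Then $\Xi=mD_{q_0}-\partial V$ is effective. Write $q=\tau q_0+(1-\tau)q'$ with $q'\in\partial\Pi$ rational and $0<\tau\le1$, and take the flag found above for $q'$. Put
\[
s=\frac{\mu\tau}{m},\qquad \mu'=\frac{\mu(1-\tau)}{1-s}\le\mu,\qquad \Theta'=\frac{\Theta+s\,\Xi}{1-s}.
\]
We have $\partial V-\mu D_q+s\,\Xi=(1-s)(\partial V-\mu'D_{q'})$. So $\Theta'$ satisfies \eqref{initial} for $q'$ and $\mu'$, and $(V,\Theta'+\mu'\Gamma)$ is log canonical. Finally
\[
\Theta+\mu\Gamma\le(1-s)(\Theta'+\mu'\Gamma)+s\cdot m\Gamma ,
\]
and the right hand side is a convex combination of log canonical boundaries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
If $m>\dim G$, take $m$ vertices of $G$, with repetitions allowed, which span $G$ affinely. Their sum is a relative interior lattice point of $mG$. This proves the assertion about $m>\dim F$.

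Write $X=X_\triangle$ and $R=R(X)$. Nondegeneracy along $F$ means that $Y$ meets every torus orbit in $X_F$ transversally. So $Y|_{X_G}$ is smooth for each face $G\subseteq F$, and empty if $G$ is a vertex. Thus Proposition \ref{flag} applies with $L=-K_X$, $q=Q$ and $\Gamma=Y/m$. Let $\nu$ be given by its flag. By \eqref{pointQ},
\[
\partial X-(1-R)D_Q=R\,D_{P_c}.
\]
The basis type divisor of the monomial basis of $H^0(X,-kK_X)$ is $D_{P_k}$, where $P_k$ is the average of the points of $\triangle\cap\frac1k\mathbb Z^n$. Fix $0<\beta<R$. Since $P_k\to P_c$ and $P_c$ is an interior point, $\Delta_k=R\,D_{P_c}-\beta D_{P_k}$ is effective for large $k$.

Let $u$ be any valuation. Choose a basis compatible with $u$ and with the filtration given by $\nu$ in the lexicographic order, and let $D$ be its basis type divisor. The monomials have distinct values under $\nu$, so this basis has the same values as they do. Hence $\nu(D)=\nu(D_{P_k})$, and $\Theta=\beta D+\Delta_k$ satisfies \eqref{initial} with $\mu=1-R$. By Proposition \ref{flag},
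\[
A(u)\ge\beta S_k(u)+(1-R)\,u(\Gamma).
\]
Letting $k\to\infty$ and then $\beta\to R$, we get \eqref{goal}. Lemma \ref{three} finishes the proof.
\end{proof}

\subsection{Examples}\label{examples}

\begin{enumerate}
\item
$X_\triangle=\PP(\cO\oplus\cO(n-1))$ over $\PP^{n-1}$, with $n\ge2$. The rays of the fan are spanned by $\pm e_0,e_1,\dots,e_n$, where $e_1+\dots+e_n=(n-1)e_0$. The slice $\langle x,e_0\rangle=\tau$ of $\triangle$, for $-1\le\tau\le1$, is a standard simplex of size $n+(n-1)\tau$. So
\[
h:=\langle P_c,e_0\rangle=\frac{\int_{-1}^1\tau\,(n+(n-1)\tau)^{n-1}d\tau}{\int_{-1}^1(n+(n-1)\tau)^{n-1}d\tau}>0,
\]
and by symmetry $\langle P_c,e_i\rangle=\frac{n-1}{n}h$ for $i\ge1$. Then $Q=-P_c/h$ is the barycenter of the facet $F=\{\tau=-1\}$, and $R(X)=1/(1+h)$. The divisor $D_0$ of $e_0$ is a $\PP^{n-1}$, on which $-K_X$ restricts to $\cO(1)$.

Let $m<n$ and $Y=Y_1+\dots+Y_m$, with $Y_i\in|-K_X|$ general. By Bertini's theorem, $Y$ has normal crossings and is transverse to any chain given in advance. The $Y_i$ cut $D_0$ in independent hyperplanes. Using the action of $GL(n,\C)$ on $X$, we may assume for the computation that $Y_i\cap D_0=D_i\cap D_0$. Let $u$ be the toric valuation of $\lambda=e_0+e_1+\dots+e_m$, that is, the blow-up of $D_0\cap\dots\cap D_m$. Then $A(u)=m+1$ and $u(Y)\ge m$. The monomial basis gives
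\[
S(u)=A(u)+\langle P_c,\lambda\rangle=m+1+h\Big(1+m-\frac mn\Big).
\]
Hence
\[
A(u)-\frac{1-\beta}{m}u(Y)-\beta S(u)\le m\left(1-\beta\Big(1+h\Big(1+\frac1m-\frac1n\Big)\Big)\right).
\]
So $(X,\frac{1-\beta}{m}Y)$ is K-unstable as soon as
\[
\beta>\frac{1}{1+h\,(1+\frac1m-\frac1n)} .
\]
Since $m<n$, this number is less than $R(X)$. This proves the last assertion of Theorem \ref{main}.

For $n=2$ we have $X=Bl_p\PP^2$, $h=\frac16$ and $R(X)=\frac67$. With $m=1$ we recover the bound $\frac45$ of \cite{Sz13}. On the other hand, let $m\ge2$ and let $Y\in|-mK_X|$ be any smooth curve which meets the exceptional curve in $m$ distinct points. We can choose the torus so that none of these points is fixed. Then Theorem \ref{toric} shows that the threshold is exactly $\frac67$.

\item
$X_\triangle=Bl_{p,q}\PP^2$. Here $R(X)=\frac{21}{25}$, and $F$ is the edge corresponding to the strict transform $C$ of the line through $p$ and $q$ (see \cite{Li11}). Let $m\ge2$. Let $Y\in|-mK_X|$ be any smooth curve which meets $C$ in $m$ distinct points, none of them on the other two $(-1)$-curves. By Theorem \ref{toric}, equation \eqref{cone} is solvable exactly for $\beta<\frac{21}{25}$. Some condition on $Y\cap C$ is needed: for each $m$, \cite{Sz13} gives a smooth $Y$, meeting $C$ at a single point, for which a solution requires $\beta<\frac{21m}{25m+2}$.
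\end{enumerate}

\end{document}
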